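\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\newcommand{\lP}{\underline{P}}
\newcommand{\uP}{\overline{P}}
\newcommand{\Bel}{\mathit{Bel}}
\newcommand{\Pl}{\mathit{Pl}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ip}[1]{\langle m,#1\rangle}

\begin{document}

\title[A quantitative Choquet theorem]{From $k$-monotone capacities to random sets: a quantitative Choquet theorem}
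\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Choquet's theorem, a capacity is induced by a random set if and only if it is monotone of every order. We determine, up to constant factors, which order is needed for a capacity to be close to a random set. For every family of focal sets and every fixed accuracy, this order is proportional to the Vapnik--Chervonenkis dimension $d$ of the family. When $k\geq d$, a $k$-monotone capacity is inner-approximated by a random set with relative error $O((d/k)\log(2k/d))$ on all upper probabilities, whatever the size of the space. When $k$ is much smaller than $d$, the error can be polynomial in $d/k$. For arbitrary capacities on $n$ points, the worst uniform distance to belief functions tends to $0$ if and only if $k/n\to1$, and to its largest possible value $1/2$ if and only if $k/n\to0$. Thus no fixed order of monotonicity gives any uniform guarantee unless the focal sets are simple, as those of generalized p-boxes are.
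\end{abstract}

\maketitle

\section{Introduction}

Incomplete probabilistic information can be described at several levels of generality. Credal sets and coherent lower probabilities~\cite{Walley} are the most expressive. Possibility distributions and p-boxes~\cite{Ferson} are the easiest to assess. Random sets~\cite{Shafer,Molchanov} lie in between, and have a special place because they are ordinary probability distributions over subsets. They can be sampled, and they can be propagated through a model one set at a time.

Much of the work comparing these representations therefore turns on one question: is a given model a random set and, if not, how much is lost by treating it as one? Destercke, Dubois and Chojnacki~\cite{DDC1} arranged the usual models in a hierarchy, and proved that generalized p-boxes are random sets. In their hierarchy, one arrow leads from $2$-monotone capacities to random sets. This arrow stands for a whole sequence of classes, the $k$-monotone capacities for $k=2,3,\ldots$, and Choquet's theorem~\cite{Choquet} identifies random sets with the intersection of the sequence. The theorem does not say whether the classes approach their intersection at a rate independent of the size of the space.

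The object of this paper is to settle this point. The answer depends on the shape of the focal sets, and only through their Vapnik--Chervonenkis (VC) dimension $d$.
\begin{itemize}
\item If $k\geq d$, every $k$-monotone capacity is inner-approximated by a random set, with relative error $O((d/k)\log(2k/d))$ on the upper probability of every event, however rare (Theorem~\ref{thm:vc}).
\item If $k$ is much smaller than $d$, some $k$-monotone capacity differs from every random set by a factor at least $(d/k)^{1/9}$, and by an additive error close to the largest possible one (Theorem~\ref{thm:far}).
\item On $n$ points, even the order $(1-\delta)n$ leaves an error that does not vanish as $n$ grows (Theorem~\ref{thm:threshold}).
\end{itemize}
It follows that, for every family of focal sets, the order needed to reach a prescribed accuracy is proportional to $d$. If $d$ is infinite, no order is of any help (Theorem~\ref{thm:main}). Generalized p-boxes, whose focal sets are intervals, are at the bottom of this scale, with $d\leq2$.

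Section~\ref{sec:review} fixes the vocabulary and reviews what is known about approximation by random sets. Section~\ref{sec:main} contains the results. All capacities are defined on finite spaces, which may be arbitrary discretizations of an infinite one. The three long proofs are given in the appendix.

\section{Capacities, random sets and the gap between them}
\label{sec:review}

\subsection{Capacities and their orders}

Let $X$ be a set of $n$ points. A \emph{capacity} is a function $\lP$ on the subsets of $X$ that is non-decreasing for inclusion, with $\lP(\emptyset)=0$ and $\lP(X)=1$. Its conjugate is $\uP(B)=1-\lP(B^c)$.

\begin{defn}
For $k\geq2$, a capacity is \emph{$k$-monotone} if, for all events $A_1,\ldots,A_k$, not necessarily distinct,
\begin{equation}\label{eq:kmon}
\lP\Big(\bigcup_{i=1}^kA_i\Big)\geq\sum_{\emptyset\neq J\subseteq\{1,\ldots,k\}}(-1)^{|J|+1}\lP\Big(\bigcap_{i\in J}A_i\Big).
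\end{equation}
\end{defn}

Such a capacity is a coherent lower probability: it is the lower envelope of the credal set of probabilities that dominate it, and its lower expectations are Choquet integrals~\cite{CTM}.

The \emph{M\"obius transform} of $\lP$ is the unique function $m$ such that $\lP(A)=\sum_{T\subseteq A}m(T)$ for all $A$. We call $T$ a \emph{focal set} if $m(T)\neq0$, whatever the sign of this mass. The empty set is never focal. When $m\geq0$, it is the distribution of a non-empty random set. The capacity is then a \emph{belief function} $\Bel$, and its conjugate is a \emph{plausibility function} $\Pl$. On finite spaces, Choquet's theorem says that belief functions are exactly the capacities that are $k$-monotone for all $k$. The order $k=n$ already suffices.

\subsection{Families of focal sets}

Practical representations usually come with focal sets of a prescribed shape. Those of a possibility distribution are nested. Those of a generalized p-box are intervals for its underlying pre-order~\cite{DDC1}. In several dimensions, one may think of boxes, balls or ellipsoids.

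\begin{defn}
A capacity is \emph{carried} by a family $\C$ if all its focal sets belong to $\C$. The \emph{traces} of $\C$ on a set $Y$ are the sets $T\cap Y$, $T\in\C$. The set $Y$ is \emph{shattered} if all its subsets are traces. The \emph{VC dimension} of $\C$ is the supremum of the sizes of finite shattered sets~\cite{VC}.
\end{defn}

Let $\Gamma_\C(j)$ be the largest number of traces of $\C$ on a set of at most $j$ points. If the VC dimension is at most $d\geq1$, the Sauer--Shelah lemma~\cite{Sauer} gives
\begin{equation}\label{eq:sauer}
\Gamma_\C(j)\leq(\ee j/d)^d\qquad\text{for } j\geq d.
\end{equation}
Nested families have dimension at most $1$, and intervals at most $2$. In $\mathbb{R}^p$, balls and half-spaces have dimension $p+1$, and axis-parallel boxes have dimension $2p$. The family of all subsets of $X$ has dimension $n$.

\subsection{Measuring the gap}

We use an additive measure of the loss and a multiplicative one.

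\begin{defn}
The \emph{distance} from $\lP$ to random sets is
\[
\Delta(\lP)=\min_{\Bel}\ \max_{A\subseteq X}|\lP(A)-\Bel(A)|.
\]
Its \emph{distortion} $\rho(\lP)$ is the infimum of the products $ab$, over all $a,b>0$ such that some plausibility function satisfies $\uP/a\leq\Pl\leq b\uP$.
\end{defn}

The distortion is the relevant measure in risk analysis, where the upper probability of a failure is small and its order of magnitude matters. If $\Pl\leq\uP$, the credal set of the random set is included in that of $\lP$, so that the random set is an \emph{inner approximation} in the sense of~\cite{DDC1}. Our positive results produce inner approximations. Our negative results apply to all approximations, whether inner, outer or neither.

\subsection{What is known about the gap}

Several models are known to be random sets exactly. This holds for p-boxes~\cite{KH}, for generalized p-boxes~\cite{DDC1}, and p-boxes on arbitrary totally pre-ordered spaces are completely monotone~\cite{TD}. Probability intervals are $2$-monotone but need not be belief functions~\cite{Campos}, and clouds need not even be $2$-monotone~\cite{DDC2}. Den{\oe}ux~\cite{Denoeux} and Montes, Miranda and Vicig~\cite{MMV} compute approximating belief functions for a given model by linear programming.

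Worst-case bounds have been obtained in combinatorial optimization. There, up to normalization, conjugates of $2$-monotone capacities are called monotone submodular functions, and plausibility functions are called coverage functions. See~\cite{Berczi} for this dictionary and for the higher orders. Devanur \emph{et al.}~\cite{Devanur}, using~\cite{BH,Sketch,GHIM}, observed that the worst distortion for $k=2$ is $\Omega(n^{1/3}/\log^2n)$ and $O(\sqrt n\log n)$. Their lower bound rests on matroid rank functions, and gives no information on higher orders. To our knowledge, it was not known for any fixed $k\geq3$ whether the distortion is bounded.

Chakrabarty and Huang~\cite{CH} built a set function that is not a coverage function, although its values on any $2^{n/4}-1$ events are those of some coverage function. Its negative masses are negligible compared with the positive ones, so it is very close to a coverage function in both of our senses. Finally, our question is analogous to the local versus global problem for embeddings of metric spaces into $\ell_1$, where the loss is only logarithmic in $n/k$~\cite{CMM}.

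\section{Approximating $k$-monotone capacities by random sets}
\label{sec:main}

We first describe what the order $k$ allows one to do with signed masses. We then treat simple focal sets and arbitrary focal sets in turn, and combine the two cases.

\subsection{What the order $k$ guarantees}

Write $[\,\cdot\,]$ for the indicator of a statement. For a real function $F$ on the non-empty subsets of $X$, let $\ip{F}=\sum_Tm(T)F(T)$.

\begin{defn}
For $j\geq0$, $\K_j$ is the convex cone generated by the functions
\[
T\mapsto[I\subseteq T,\ T\cap S=\emptyset],\qquad I,S\subseteq X,\quad|I|\leq j.
\]
\end{defn}

Only the size of $I$ is limited. One may require any number of points to be outside $T$, but only $j$ points to be inside. The cones $\K_j$ increase with $j$, they are closed because they are finitely generated, and the product of an element of $\K_i$ and an element of $\K_j$ is in $\K_{i+j}$.

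Fix a linear order on $X$. For an event $B$ and a point $y$, let
\[
h_B(T)=[T\cap B\neq\emptyset],\qquad f_{B,y}(T)=[y\text{ is the first point of }T\cap B].
\]
Then $f_{B,y}\in\K_1$, $h_B=\sum_{y\in B}f_{B,y}\in\K_1$ and $1-h_B\in\K_0$. Moreover $\uP(B)=\ip{h_B}$, and inclusion--exclusion gives
\begin{equation}\label{eq:ie}
\ip{[I\subseteq T,\ T\cap S=\emptyset]}=\sum_{J\subseteq I}(-1)^{|J|}\lP\big((S\cup J)^c\big).
\end{equation}
The next statement is the criterion of Chateauneuf and Jaffray~\cite{CJ}.

\begin{prop}\label{prop:cone}
Let $k\geq2$, and let $m$ be a real function on the non-empty subsets of $X$ with sum $1$. Then $m$ is the M\"obius transform of a $k$-monotone capacity if and only if $\ip{F}\geq0$ for all $F\in\K_k$.
\end{prop}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:cone}}]
Positivity on the generators with $|I|\leq1$ says that $\lP$ is non-negative and non-decreasing. Let $U=\bigcup_iA_i$. The left side of~\eqref{eq:kmon} minus its right side is $\ip{F}$, where $F=(1-h_{U^c})\prod_ih_{A_i^c}\in\K_k$. Conversely, let $I$ and $S$ be disjoint, with $2\leq|I|\leq k$. Take for $A_1,\ldots,A_k$ the sets $(S\cup\{y\})^c$, $y\in I$, with repetitions if needed. Then $F=[I\subseteq T,\ T\cap S=\emptyset]$.
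\end{proof}

In particular, a $k$-monotone capacity is \emph{locally} a random set. Any $k$ events $B_1,\ldots,B_k$ divide the sets $T$ into classes, according to which of the events they meet. The indicator of each class is in $\K_k$, so each class has non-negative total mass. Moving this mass to one member of the class gives a random set whose plausibility equals $\uP$ on every $B_i$ and on all their unions. We want to know whether these local random sets can be replaced by a single one.

\begin{exmp}\label{ex:one}
Let $n>k\geq2$. Put $m(X\setminus\{y\})=1/k$ for each point $y$, and $m(X)=1-n/k$. For disjoint $I$ and $S$, the quantity~\eqref{eq:ie} is $1-|I|/k$ if $S=\emptyset$, $1/k$ if $|S|=1$, and $0$ otherwise. The capacity is therefore $k$-monotone and not $(k+1)$-monotone. Now delete each point of $X$ independently with probability $1/k$, and replace an empty outcome by $X$. This random set has $\Bel(S^c)=k^{-|S|}-k^{-n}$ for $S\neq\emptyset$, so $\Delta(\lP)\leq1/k^2$. Since $m(X)\to-\infty$ as $n$ grows, the size of the negative masses says little about the distance to random sets.
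\end{exmp}

Looking at $k$ points only gives a first bound, valid for all focal sets.

\begin{prop}\label{prop:general}
Let $\lP$ be $k$-monotone, with $2\leq k\leq n$. There is a plausibility function with $(k/n)\uP\leq\Pl\leq\uP$. Moreover,
\[
\Delta(\lP)\leq\frac{n-k}{2n-k}<\frac12.
\]
\end{prop}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:general}}]
Let $R$ be a set of $k$ points. Let $\phi(T)$ be $T\cap R$ if this set is non-empty, and the first point of $T$ otherwise. Each function $[\phi(T)=E]$ is in $\K_k$, so the image of $m$ under $\phi$ is a random set. Its plausibility is $\Pl_R(B)=\ip{h_B\circ\phi}$. We have
\begin{align*}
h_B-h_B\circ\phi&=(1-h_{B\cap R})h_Bh_R+(1-h_R)h_B\sum_{y\notin B}f_{X,y},\\
h_B\circ\phi-\sum_{y\in B\cap R}f_{B,y}&=h_{B\cap R}\sum_{y\in B\setminus R}f_{B,y}+(1-h_R)\sum_{y\in B}f_{X,y}.
\end{align*}
Both right sides are in $\K_2$. Hence $\sum_{y\in B\cap R}\ip{f_{B,y}}\leq\Pl_R(B)\leq\uP(B)$, and the average $\Pl$ of the $\Pl_R$ over all $R$ satisfies the first claim.

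Now mix $\Pl$ with the vacuous random set $m(X)=1$, giving the latter the weight $\lambda=(n-k)/(2n-k)$. The mixture exceeds $\uP$ by at most $\lambda$. It falls below $\uP$ by at most $(1-\lambda)(1-k/n)=\lambda$.
\end{proof}

\subsection{Simple focal sets}

Sometimes a low order gives a random set exactly. The next observation uses the classical bound on spanning sets in families closed under intersection~\cite{HSW}.

\begin{prop}\label{prop:exact}
Let $\C$ be closed under intersection and of VC dimension $d$. If $k\geq\max(d,2)$, every $k$-monotone capacity carried by $\C$ is a belief function.
\end{prop}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:exact}}]
Let $T_0$ be a focal set. For $J\subseteq T_0$, let $\hat J$ be the smallest member of $\C$ containing $J$. Choose $I$ minimal with $\hat I=T_0$. By minimality, $\hat J\cap I=J$ for all $J\subseteq I$. So $I$ is shattered and $|I|\leq d$. The only member of $\C$ between $I$ and $T_0$ is $T_0$, whence $m(T_0)=\ip{[I\subseteq T\subseteq T_0]}\geq0$.
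\end{proof}

For intervals, which is the case of generalized p-boxes, the order $2$ is thus enough. Closure under intersection is essential: the capacity of Example~\ref{ex:one} is carried by a family of VC dimension $1$, and $k$ is arbitrary. Our first main result shows that the conclusion nevertheless holds approximately for all families.

\begin{theorem}\label{thm:vc}
Let $\lP$ be a $k$-monotone capacity carried by $\C$, and let $\ell\geq1$ be an integer with $2\ell+1\leq k$. There is a plausibility function such that
\[
(1-\varepsilon)\uP(B)\leq\Pl(B)\leq\uP(B)\quad\text{for all }B\subseteq X,
\]
where $\varepsilon=(2+\log_2\Gamma_\C(2\ell))/\ell$. In particular, if $\C$ has VC dimension at most $d\geq1$ and $k\geq\max(d,3)$, these inequalities hold with
\[
\varepsilon=\frac{4d}{k}\log_2\frac{11k}{d}.
\]
\end{theorem}

The proof, given in the appendix, draws $\ell$ points from the focal set as if the masses were non-negative. Given these points, the conditional probabilities that other points belong to the focal set form a possibility distribution. The mixture of these possibility distributions is an inner approximation. Its error is controlled by the double sampling argument of~\cite{VC,HW}, which involves $2\ell+1$ points at a time and so remains valid at order $k$. Conditioning on a few variables is also the principle of correlation rounding~\cite{BRS}.

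The bound depends neither on $n$ nor on the size of the negative masses. Since upper expectations are Choquet integrals, the same inequalities hold for the upper expectation of every non-negative function. The approximating random set need not be carried by $\C$.

\begin{exmp}
Let $X$ be any finite subset of $\mathbb{R}^p$. Suppose that the focal sets of a $k$-monotone capacity are traces of Euclidean balls, with arbitrary centers and radii. For $k\geq p+2$, a random set reproduces all upper probabilities with relative error $O((p/k)\log(2k/p))$, however fine the discretization. For axis-parallel boxes, Proposition~\ref{prop:exact} shows that the order $2p$ gives a random set exactly.
\end{exmp}

\subsection{Arbitrary focal sets}

Without a restriction on the focal sets, the local random sets may be very far from fitting together.

\begin{theorem}\label{thm:far}
There is an absolute constant $c_0$ such that, whenever $k\geq2$ and $n\geq c_0k$, some $k$-monotone capacity on $n$ points satisfies
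\[
\rho(\lP)\geq\Big(\frac nk\Big)^{1/9}\qquad\text{and}\qquad\Delta(\lP)\geq\frac12-\Big(\frac kn\Big)^{1/9}.
\]
\end{theorem}

By Proposition~\ref{prop:general}, the dependence on $n/k$ is polynomial in both directions, and $1/2$ cannot be replaced by a larger constant.

The construction starts from a system of linear equations over a finite field that looks solvable locally and is far from solvable globally. Grigoriev~\cite{Grigoriev} and Schoenebeck~\cite{Schoenebeck} associated with such systems a signed measure that is non-negative on squares of low degree. Large alphabets and codes were used in this setting in~\cite{Tulsiani,BCGVZ}. Such a measure does not directly give a $k$-monotone capacity, because the set $S$ in~\eqref{eq:ie} may be of any size. To overcome this, we count the points of $S$ in the focal set, and apply to this count a polynomial of low degree whose first $k$ derivatives alternate in sign.

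This argument needs $k/n$ to be small. A second construction covers the remaining range.

\begin{theorem}\label{thm:threshold}
For every $\delta\in(0,1/2]$ there is $\varepsilon>0$ such that, for all large $n$, some $\lfloor(1-\delta)n\rfloor$-monotone capacity on $n$ points satisfies $\Delta(\lP)\geq\varepsilon$. Its focal sets can all be taken of size at least $(1-\delta)n$.
\end{theorem}

Here each unknown of the linear system is encoded in a group of points. Its value can be read from the focal set, but an event $[I\subseteq T,\ T\cap S=\emptyset]$ reveals almost nothing about it unless $I$ contains most of the group.

The sets of size at least $(1-\delta)n$ form a family of VC dimension at most $\delta n$. Hence, for any constant $C$ and all large $d$, there are $Cd$-monotone capacities carried by families of dimension at most $d$ whose distance to random sets is at least a positive number depending only on $C$. The error in Theorem~\ref{thm:vc} therefore cannot be made to vanish while $k/d$ stays bounded.

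\subsection{The order that is needed}

Let $\C$ be a family of subsets of an arbitrary non-empty set, finite or not. Let $\Delta_\C(k)$ be the supremum of $\Delta(\lP)$ over all finite subsets $X$ of this set and all $k$-monotone capacities on $X$ carried by the traces of $\C$.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1/2)$ there are constants $c(\varepsilon),C(\varepsilon)>0$ such that every family $\C$ of finite VC dimension $d\geq1$ satisfies
\[
c(\varepsilon)\,d\ \leq\ \min\{k\geq2:\Delta_\C(k)\leq\varepsilon\}\ \leq\ C(\varepsilon)\,d.
\]
If the VC dimension is infinite, then $\Delta_\C(k)=1/2$ for every $k\geq2$, and the distortion is unbounded at every order.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Taking traces does not increase the VC dimension. Theorem~\ref{thm:vc} thus gives the upper bound, with $C(\varepsilon)=O(\varepsilon^{-1}\log(1/\varepsilon))$. On a shattered set of $d$ points, every capacity is carried by the traces of $\C$. Theorem~\ref{thm:far} then gives $\Delta_\C(k)\geq1/2-(k/d)^{1/9}$ for $2\leq k\leq d/c_0$, whence the lower bound. If the dimension is infinite, apply Theorem~\ref{thm:far} to arbitrarily large shattered sets, and use Proposition~\ref{prop:general} for the bound $\Delta_\C(k)\leq1/2$.
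\end{proof}

For unrestricted focal sets, the thresholds can be located exactly. Let $\Delta(n,k)$ and $\rho(n,k)$ be the suprema of $\Delta(\lP)$ and $\rho(\lP)$ over the $k$-monotone capacities on $n$ points.

\begin{cor}\label{cor:thresholds}
Let $2\leq k_n\leq n$. As $n\to\infty$:
\begin{itemize}
\item $\Delta(n,k_n)\to0$ if and only if $k_n/n\to1$;
\item $\Delta(n,k_n)\to1/2$ if and only if $k_n/n\to0$;
\item $\rho(n,k_n)$ is bounded if and only if $n/k_n$ is bounded.
\end{itemize}
\end{cor}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:thresholds}}]
Apply Proposition~\ref{prop:general} and Theorems~\ref{thm:far} and~\ref{thm:threshold} along subsequences on which $k_n/n$ converges.
\end{proof}

\begin{figure}
\begin{center}
\begin{tikzpicture}
\node (two) at (0,0) [draw] {\scriptsize 2-monotone capacities};
\node (km) at (0,-1.1) [draw] {\scriptsize $k$-monotone capacities};
\node (vc) at (4.6,-2.4) [draw,very thick] {\scriptsize $k$-monotone, VC dimension $d\ll k$};
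\node (rs) at (0,-3.7) [draw] {\scriptsize Random sets};
\node (gp) at (0,-4.8) [draw] {\scriptsize Generalized p-boxes};
\draw[->] (two) -- (km);
\draw[->,very thick] (km) -- node[left] {\scriptsize distortion $(n/k)^{\Theta(1)}$} (rs);
\draw[->] (km.east) -- (vc.north);
\draw[->,dashed,very thick] (vc.south) -- node[below right] {\scriptsize error $O(\frac dk\log\frac kd)$} (rs.east);
\draw[->] (rs) -- (gp);
\end{tikzpicture}
\caption{The hierarchy with worst-case losses, for $k$ small compared with $n$. A solid arrow leads to a special case. The dashed arrow leads to an inner approximation.}
\label{fig:summary}
\end{center}
\end{figure}

\section{Conclusion}

Choquet's theorem has an approximate version that is uniform over discretizations if and only if the focal sets have finite VC dimension, and the order required is proportional to that dimension. Figure~\ref{fig:summary} places this result in the hierarchy of~\cite{DDC1}, with the new relations in bold. For geometric focal sets, a moderate order of monotonicity justifies working with a random set, even for rare events. For arbitrary focal sets it does not: any $k$ upper probabilities, for $k$ as large as $0.99n$, may be matched exactly by a random set while no random set comes within a fixed tolerance of all of them.

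Three quantitative questions are left open. We have not determined the exact exponent of $n/k$ in the worst distortion, and $1/9$ is not optimal. We do not know the best rate in Theorem~\ref{thm:vc} as $k/d\to\infty$. Finally, the constants in Theorems~\ref{thm:far} and~\ref{thm:threshold} are very poor, so these two results are asymptotic and say nothing about small spaces.

\section*{Appendix}

\subsection*{Approximation for simple focal sets}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:vc}}]
The second statement follows from the first. Indeed, take $\ell=\lfloor(k-1)/2\rfloor\geq k/4$. By~\eqref{eq:sauer},
\[
2+\log_2\Gamma_\C(2\ell)\leq2+d\log_2(\ee k/d)\leq d\log_2(11k/d).
\]

The plausibility functions bounded above by $\uP$ form a compact convex set. By the minimax theorem, it is enough to find, for each probability distribution $\nu$ on the non-empty events, such a function $\Pl$ with
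\begin{equation}\label{eq:goal}
\sum_B\nu(B)\big(\uP(B)-\Pl(B)\big)\leq\varepsilon\sum_B\nu(B)\uP(B).
\end{equation}
By compactness we may assume $\nu(X)>0$.

\emph{Drawing points from the focal set.} Let $\lambda=\sum_B\nu(B)h_B\in\K_1$. On non-empty sets, $\nu(X)\leq\lambda\leq1$. Since $1-\lambda\in\K_0$, and $\K_0$ is closed and stable under products,
\[
1/\lambda=\sum_{j\geq0}(1-\lambda)^j\in\K_0.
\]
For $y\in X$, define
\[
\omega_y=\frac1\lambda\sum_B\nu(B)f_{B,y}\in\K_1.
\]
Then $\sum_y\omega_y=1$, and $\omega_y(T)=0$ unless $y\in T$. For $\bx=(x_1,\ldots,x_\ell)\in X^\ell$, put
\[
\Omega_\bx=\prod_{i=1}^\ell\omega_{x_i}\in\K_\ell,\qquad a_\bx=\ip{\Omega_\bx}.
\]
By Proposition~\ref{prop:cone}, the $a_\bx$ are non-negative, and their sum is $1$. If $a_\bx>0$, let
\[
\pi_\bx(y)=\ip{\Omega_\bx h_{\{y\}}}/a_\bx.
\]
Both $\Omega_\bx h_{\{y\}}$ and $\Omega_\bx(1-h_{\{y\}})$ are in $\K_k$, so $0\leq\pi_\bx\leq1$. Also $\pi_\bx(x_1)=1$. If $a_\bx=0$, let $\pi_\bx\equiv1$. Each $\pi_\bx$ is a possibility distribution. Hence
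\[
\Pl(B)=\sum_\bx a_\bx\max_{y\in B}\pi_\bx(y)\qquad(B\neq\emptyset)
\]
is a mixture of possibility measures, and so a plausibility function.

\emph{It is an inner approximation.} For $y\in B$ we have $h_B-h_{\{y\}}=(1-h_{\{y\}})h_B\in\K_1$. Therefore $a_\bx\pi_\bx(y)\leq\ip{\Omega_\bx h_B}$, including when $a_\bx=0$. Maximizing over $y\in B$ and summing over $\bx$ gives $\Pl(B)\leq\uP(B)$.

\emph{The error.} For fixed $B$ and $\bx$, the numbers $\ip{\Omega_\bx f_{B,y}}$, $y\in B$, are non-negative. Their sum is $\ip{\Omega_\bx h_B}\leq a_\bx$. It follows that
\[
a_\bx\max_{y\in B}\pi_\bx(y)\geq\sum_{y\in B}\ip{\Omega_\bx f_{B,y}}\,\pi_\bx(y).
\]
Summing over $\bx$ yields
\[
\uP(B)-\Pl(B)\leq\sum_{\bx,y}\ip{\Omega_\bx f_{B,y}}\,(1-\pi_\bx(y)).
\]
For $\bx,\by\in X^\ell$, let $Q(\bx,\by)=\ip{\lambda\Omega_\bx\Omega_\by}$. Since $2\ell+1\leq k$, these numbers are non-negative. They are invariant under permutations of the $2\ell$ coordinates, and their sum is $\ip{\lambda}=\sum_B\nu(B)\uP(B)$. Averaging the last inequality under $\nu$, and using $\sum_B\nu(B)f_{B,y}=\lambda\omega_y$, we obtain
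\begin{equation}\label{eq:error}
\sum_B\nu(B)\big(\uP(B)-\Pl(B)\big)\leq\frac1\ell\sum_{\bx,\by}Q(\bx,\by)\sum_{i=1}^\ell(1-\pi_\bx(y_i)).
\end{equation}

Let $D(\bx,\by)$ be the largest number of indices $i$ with $y_i\notin T$, over all $T\in\C$ containing $x_1,\ldots,x_\ell$. Let it be $0$ if there is no such $T$. We claim that
\begin{equation}\label{eq:claim}
\sum_{i=1}^\ell(1-\pi_\bx(y_i))\leq D(\bx,\by).
\end{equation}
This is clear if $a_\bx=0$. Otherwise, for $J\subseteq\{1,\ldots,\ell\}$, let $F_J\in\K_\ell$ be the indicator of $\{i:y_i\notin T\}=J$. The numbers $\ip{\Omega_\bx F_J}/a_\bx$ form a probability distribution on the sets $J$, and the left side of~\eqref{eq:claim} is the mean of $|J|$. If $\ip{\Omega_\bx F_J}\neq0$, some focal set $T$ has $\Omega_\bx(T)F_J(T)\neq0$. This set belongs to $\C$ and contains all the $x_i$, so $|J|\leq D(\bx,\by)$. This proves~\eqref{eq:claim}.

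\emph{Double sampling.} Fix $(\bx,\by)$ and exchange $x_i$ with $y_i$ with probability $1/2$, independently for each $i$. There are at most $\Gamma=\Gamma_\C(2\ell)$ traces of $\C$ on the points involved. Suppose that, after the exchanges, a given trace contains all the $x_i$ and omits $y_i$ for at least $j$ indices. Then at least $j$ pairs have exactly one entry outside the trace, and all these pairs have received a prescribed orientation. This has probability at most $2^{-j}$. The mean of $D$ over the exchanges is therefore at most
\[
\sum_{j\geq1}\min(1,\Gamma2^{-j})\leq\log_2\Gamma+2.
\]
As $Q$ is non-negative and invariant under the exchanges, \eqref{eq:error} and~\eqref{eq:claim} give~\eqref{eq:goal}.
\end{proof}

\subsection*{A signed measure attached to a linear system}

Both counterexamples use the following version of the construction of~\cite{Grigoriev,Schoenebeck}. From now on, $q$ is a prime, $x$ denotes a vector of $\F_q^N$, and $\E$ is the uniform mean over $x$.

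A \emph{linear system with $M$ blocks} consists of a finite-dimensional $\F_q$-vector space $Y=Y_1\oplus\cdots\oplus Y_M$ and of linear maps $\alpha:Y\to\F_q^N$ and $\beta:Y\to\F_q$. The vector $x$ \emph{satisfies block $c$} if $\alpha(y)\cdot x=\beta(y)$ for all $y\in Y_c$. Write $|y|$ for the number of non-zero blocks of $y\in Y$, and $|\gamma|$ for the number of non-zero coordinates of $\gamma\in\F_q^N$. For an integer $s\geq1$ and a real $w\geq0$, we call the system \emph{$(s,w)$-separated} if
\begin{enumerate}
\item[(i)] $\alpha(y)\neq0$ whenever $0<|y|\leq s$;
\item[(ii)] $|\alpha(y)|>w$ whenever $s<|y|\leq2s$.
\end{enumerate}
A function of $x$ has \emph{degree} at most $j$ if it is a sum of functions that each depend on at most $j$ coordinates.

\begin{lemma}\label{lem:pseudo}
For an $(s,w)$-separated system, there is a real function $H$ on $\F_q^N$, with $|H|\leq|Y|$, such that $\pE F=\E(HF)$ has the following properties:
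\begin{enumerate}
\item[(a)] $\pE1=1$, and $\pE[x\text{ satisfies block }c]=1$ for every $c$;
\item[(b)] $\pE F\geq0$ if $F\geq0$ depends on at most $w$ coordinates;
\item[(c)] $\pE F^2\geq0$ if $F$ is real and of degree at most $w/2$.
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:pseudo}}]
Let $\chi(a)=\exp(2\pi\mathrm{i}a/q)$ and
\[
H(x)=\sum_{|y|\leq s}\chi\big(\beta(y)-\alpha(y)\cdot x\big).
\]
The symmetry $y\mapsto-y$ shows that $H$ is real. By (i) and (ii), $\alpha$ is injective on $\{y:|y|\leq s\}$. Hence $\pE\chi(\gamma\cdot x)$ equals $\chi(\beta(y))$ if $\gamma=\alpha(y)$ with $|y|\leq s$, and is $0$ if there is no such $y$. The indicator of block $c$ being satisfied is the mean of $\chi(\alpha(y)\cdot x-\beta(y))$ over $y\in Y_c$, so (a) follows.

Let $\mathcal G\subseteq\F_q^N$ be such that $|\gamma-\gamma'|\leq w$ for all $\gamma,\gamma'\in\mathcal G$. Write $\gamma\sim\gamma'$ if $\gamma-\gamma'=\alpha(y)$ for some $y$ with $|y|\leq s$. By (ii), this is an equivalence relation on $\mathcal G$. Choose a representative $\gamma_0$ in each class, and write its members as $\gamma=\gamma_0+\alpha(y_\gamma)$ with $|y_\gamma|\leq s$. By (ii) again, $|y_\gamma-y_{\gamma'}|\leq s$ within a class. For $F(x)=\sum_{\gamma\in\mathcal G}\hat F(\gamma)\chi(\gamma\cdot x)$, we thus get
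\[
\pE|F|^2=\sum_{\text{classes }\mathcal A}\Big|\sum_{\gamma\in\mathcal A}\hat F(\gamma)\chi(\beta(y_\gamma))\Big|^2\geq0.
\]
Taking $\mathcal G=\{\gamma:|\gamma|\leq w/2\}$ gives (c). For (b), apply this to $\sqrt F$, with $\mathcal G$ the set of vectors supported on the coordinates on which $F$ depends.
\end{proof}

\subsection*{Capacities that are far from all random sets}

The next lemma combines Williamson's representation of multiply monotone functions~\cite{Williamson} with a Chebyshev kernel. The square root in the degree is the one familiar from approximate inclusion--exclusion~\cite{LN}.

\begin{lemma}\label{lem:poly}
Let $2\leq r\leq k\leq L$ be integers. There is a polynomial $\varphi$ of degree at most $12\sqrt{rkL}$ such that $\varphi(0)=1$, $\varphi(1)\leq2^{1-r}$, and $(-1)^i\varphi^{(i)}\geq0$ on $[0,L]$ for $i=0,\ldots,k$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:poly}}]
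Let $\ell$ be the least odd integer with $\ell\geq\sqrt{20rL/k}$. Then $\ell\leq6\sqrt{rL/k}$, and $t_0=L/\ell^2$ satisfies $t_0\leq k/(20r)$. The formula
\[
K(L\sin^2\vartheta)=\frac{\sin\ell\vartheta}{\ell\sin\vartheta},\qquad0<\vartheta\leq\pi/2,
\]
defines a polynomial $K$ of degree $(\ell-1)/2$. It satisfies $K(t)^2\leq t_0/t$ on $(0,L]$. If $t\leq t_0$, then $\sin\vartheta\leq1/\ell$, so $\ell\vartheta\leq\pi/2$ and $K(t)\geq2/\pi$. Put
\[
\varphi(t)=\frac1Z\int_t^L(\tau-t)^{k-1}K(\tau)^{4k}\,d\tau,\qquad Z=\int_0^L\tau^{k-1}K(\tau)^{4k}\,d\tau.
\]
This is a polynomial of degree at most $2k\ell\leq12\sqrt{rkL}$, with $\varphi(0)=1$. Differentiation shows that its derivatives have the required signs.

Let $\tau$ have density $\tau^{k-1}K(\tau)^{4k}/Z$ on $[0,L]$. We have
\[
Z\geq\Big(\frac2\pi\Big)^{4k}\frac{t_0^k}{k},\qquad\int_{14t_0}^\infty\tau^{k-1}\Big(\frac{t_0}{\tau}\Big)^{2k}d\tau=\frac{t_0^k}{k\,14^k}.
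\]
Since $(\pi/2)^4<7$, the probability that $\tau>14t_0$ is at most $2^{-k}$. Now $\varphi(1)$ is the mean of $\max(0,1-1/\tau)^{k-1}$. Hence
\[
\varphi(1)\leq\exp\Big(-\frac{k-1}{14t_0}\Big)+2^{-k}\leq\ee^{-5r/7}+2^{-r}\leq2^{1-r}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:far}}]
Let $q\geq29$ be a prime and $r=\lceil4\log_2q\rceil+8$, so that $r\leq q$. Assume for now that $k\geq r$, and put
\[
s=160^2q^2r^7k,\qquad N=50qr^4s,\qquad M=qN.
\]

\emph{The linear system.} Let $\mathcal R\subseteq\F_q^r$ be the Reed--Solomon code formed by the values, at $r$ distinct points, of the polynomials of degree at most $3$. It has $q^4$ words. Any four coordinates of a word can be prescribed freely, so every non-zero word of the dual code $\mathcal R^\perp$ has at least five non-zero coordinates.

For $c\leq M$ and $j\leq r$, choose an index $v_{c,j}\in\{1,\ldots,N\}$ and a shift $b_{c,j}\in\F_q$, all uniformly and independently. Take $Y_c=\mathcal R^\perp$, and define $\alpha,\beta$ by
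\[
\alpha(y)\cdot x=\sum_{c,j}y_{c,j}\,x_{v_{c,j}},\qquad\beta(y)=\sum_{c,j}y_{c,j}\,b_{c,j}.
\]
Then $x$ satisfies block $c$ if and only if $(x_{v_{c,j}}-b_{c,j})_j\in\mathcal R$.

A \emph{literal} is a pair $(v,a)\in\{1,\ldots,N\}\times\F_q$. It is true for $x$ if $x_v=a$. There are $M$ literals. Let $X_0=\{1,\ldots,M\}\times\mathcal R$. The literals of the point $(c,z)\in X_0$ are the pairs $(v_{c,j},z_j+b_{c,j})$, $j\leq r$. A set $U$ of literals \emph{covers} block $c$ if it contains all the literals of some point $(c,z)$. With positive probability, both of the following hold.
\begin{enumerate}
\item[(E1)] Any $j\leq2s$ blocks involve at least $(r-2)j$ distinct indices.
\item[(E2)] Any set $U$ of at most $M/2$ literals covers at most $|U|$ blocks.
\end{enumerate}
If (E1) fails for $j$ blocks, at least $2j$ of their $rj$ positions repeat an earlier index. For a given $j$, this has probability at most
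\[
\binom Mj\binom{rj}{2j}\Big(\frac{rj}N\Big)^{2j}\leq\Big(\frac{\ee^3qr^4j}{4N}\Big)^j\leq4^{-j}.
\]
For (E2), the $r$ literals of a given point are independent and uniform, and different blocks are independent. The probability that some set of $u=\xi M$ literals, with $0<\xi\leq1/2$, covers at least $u$ blocks is therefore at most
\[
\binom Mu^2(q^4\xi^r)^u\leq(\ee^2q^4\xi^{r-2})^u\leq8^{-u}.
\]
The total failure probability is at most $1/3+1/7$. Fix a system satisfying (E1) and (E2).

Let $y$ have $j\leq2s$ non-zero blocks. It is non-zero in at least $5j$ positions. By (E1), at most $4j$ positions of these blocks share their index with another such position. Hence $|\alpha(y)|\geq j$, and the system is $(s,s)$-separated. Let $\pE$ be given by Lemma~\ref{lem:pseudo}.

\emph{A positivity property.} For $p\in X_0$, let $g_p(x)$ be $1$ if all the literals of $p$ are true for $x$, and $0$ otherwise. For $S\subseteq X_0$, let $\sigma_S=\sum_{p\in S}g_p$. For each $x$, at most one point of each block has $g_p(x)=1$. Thus $\sigma_S=\sum_{c=1}^M\sigma_{S,c}$, where each $\sigma_{S,c}$ has values in $\{0,1\}$ and depends on at most $r$ coordinates.

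Let $\varphi$ be given by Lemma~\ref{lem:poly} with $L=M+k\leq2M$. Its degree is at most $12\sqrt{2rkM}=3s/(4r)$, and $\varphi(1)\leq1/q$. We claim that
\begin{equation}\label{eq:pos}
\pE\big(G\,\psi(\sigma_S)\big)\geq0
\end{equation}
whenever $G$ has values in $\{0,1\}$ and depends on at most $rk$ coordinates, and $\psi$ is a polynomial of degree at most $3s/(4r)$ that is non-negative on $[0,M]$.

By the Markov--Luk\'acs theorem~\cite[Theorem~1.21.1]{Szego}, $\psi$ can be written as $\psi_0^2+t(M-t)\psi_1^2$ or as $t\psi_0^2+(M-t)\psi_1^2$, with $\psi_0,\psi_1$ of degree at most half that of $\psi$. Substitute $t=\sum_c\sigma_{S,c}$ and $M-t=\sum_c(1-\sigma_{S,c})$ in the factors that multiply the squares. Since a function with values in $\{0,1\}$ is its own square, $G\psi(\sigma_S)$ becomes a sum of squares of functions of degree at most $rk+2r+3s/8\leq s/2$. Lemma~\ref{lem:pseudo}(c) gives~\eqref{eq:pos}.

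\emph{The capacity.} Let $X$ be the disjoint union of $X_0$ and any non-empty set $X_1$. Define
\[
\lP(S^c)=\begin{cases}\pE\,\varphi(\sigma_S)&\text{if }S\subseteq X_0,\\0&\text{otherwise.}\end{cases}
\]
Then $\lP(X)=1$ and $\lP(\emptyset)=0$. We check that~\eqref{eq:ie} is non-negative for disjoint $I$ and $S$ with $|I|\leq k$. It is zero if $S$ meets $X_1$, and it is unchanged if the points of $X_1$ are removed from $I$. So let $I,S\subseteq X_0$ and $i=|I|$. For every $x$,
\[
\sum_{J\subseteq I}(-1)^{|J|}\varphi(\sigma_{S\cup J})=\Big(\prod_{p\in I}g_p\Big)\varphi_i(\sigma_S),
\]
where
\[
\varphi_i(t)=\sum_{l=0}^i(-1)^l\binom il\varphi(t+l)=\int_{[0,1]^i}(-1)^i\varphi^{(i)}(t+\tau_1+\cdots+\tau_i)\,d\tau.
\]
Indeed, the terms cancel in pairs as soon as some $g_p(x)$, $p\in I$, is zero. The polynomial $\varphi_i$ is non-negative on $[0,M]$, so~\eqref{eq:pos} applies. By Proposition~\ref{prop:cone}, $\lP$ is a $k$-monotone capacity.

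\emph{Two families of events.} Let $B_c=\{c\}\times\mathcal R$, and let $A_{v,a}$ be the set of points of $X_0$ having the literal $(v,a)$. The function $\sigma_{B_c}$ is the indicator of block $c$ being satisfied. By Lemma~\ref{lem:pseudo}(a),
\begin{equation}\label{eq:B}
\uP(B_c)=1-\varphi(1)\geq1-1/q.
\end{equation}
For $A=A_{v,a}$ and $G=[x_v=a]$, the function $\sigma_A$ vanishes where $G$ does. So $1-\varphi(\sigma_A)=G-G\varphi(\sigma_A)$, and~\eqref{eq:pos} gives $\uP(A_{v,a})\leq\pE[x_v=a]$. Summing over $a$ and $v$, we get
\begin{equation}\label{eq:A}
\frac1M\sum_{v,a}\uP(A_{v,a})\leq\frac1q.
\end{equation}

For $T\subseteq X$, let $\xi(T)$ be the fraction of the $M$ events $A_{v,a}$ met by $T$, and $\zeta(T)$ the fraction of the $M$ events $B_c$ met by $T$. The literals of the points of $T\cap X_0$ cover every block met by $T$. By (E2), $\zeta\leq\xi$ whenever $\xi\leq1/2$. Consequently, for all $T$ and all $j\geq1$,
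\begin{equation}\label{eq:sound}
\zeta\leq2\xi\qquad\text{and}\qquad\zeta\leq1-(1-\xi)^j+2^{-j}.
\end{equation}

\emph{Comparison with a random set.} Suppose that $\uP/a\leq\Pl\leq b\uP$. Average the first inequality of~\eqref{eq:sound} under the random set of $\Pl$. With~\eqref{eq:B} and~\eqref{eq:A}, this gives $(1-1/q)/a\leq2b/q$. Hence
\[
\rho(\lP)\geq(q-1)/2.
\]
Suppose next that $|\uP-\Pl|\leq\eta$ on all events. Let $j=\lceil\log_2q\rceil$, and let $A^*$ be the union of $j$ events $A_{v,a}$ drawn independently and uniformly. A set $T$ meets $A^*$ with probability $1-(1-\xi(T))^j$. The conjugate of a $2$-monotone capacity is subadditive, so the mean of $\uP(A^*)$ is at most $j/q$. The second inequality of~\eqref{eq:sound} now gives $1-1/q-\eta\leq j/q+\eta+1/q$. Hence
\[
\Delta(\lP)\geq\frac12-\frac{\lceil\log_2q\rceil+2}{2q}.
\]

\emph{Choice of $q$.} For an arbitrary $k\geq2$, carry out the construction at the order $\max(k,r)\leq rk$. Then
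\[
|X_0|=Mq^4\leq50\cdot160^2\,q^8r^{12}k.
\]
Take a prime $q$ between $(n/k)^{2/17}$ and twice this number. If $n/k$ exceeds a suitable absolute constant $c_0$, then $q\geq29$ and $|X_0|<n$, so $X_1$ can be chosen with $|X|=n$. As $2/17>1/9$, the two bounds above imply those of the theorem, after increasing $c_0$ if necessary.
\end{proof}

\subsection*{Orders close to the number of points}

We first encode an element of $\F_q$ in the set $Z$ of points missing from a group of $L$ points.

\begin{lemma}\label{lem:code}
Let $\theta\in(0,1/10]$, $\eta\in(0,1)$ and $q$ be given. There are an integer $L$ and probability distributions $D_a$, $a\in\F_q$, on the subsets $Z$ of $\{1,\ldots,L\}$ of size at most $\theta L$, such that:
\begin{enumerate}
\item[(a)] under $D_a$, $|Z|\equiv a\pmod q$ with probability at least $1-\eta$;
\item[(b)] for every event $E=\{Z\cap I=\emptyset,\ S\subseteq Z\}$ with $|I|\leq(1-2\theta)L$, and every $a$,
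\[
D_a(E)\geq(1-\eta)\,\frac1q\sum_{a'}D_{a'}(E).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:code}}]
Put each point in $Z$ independently with probability $\theta/4$, and condition on $|Z|\leq\theta L$. Let $\xi=|Z|\bmod q$ if $|Z|\leq\theta L/2$. Otherwise, draw $\xi$ uniformly from $\F_q$. Let $D_a$ be the distribution of $Z$ given $\xi=a$.

We show that $\Pr(\xi=a\mid E)\to1/q$ as $L\to\infty$, uniformly over the events $E$ in (b) that have positive probability. If $|S|>\theta L/2$, then $\xi$ is exactly uniform given $E$. Otherwise, at least $\theta L$ points lie outside $I\cup S$. Given $E$, the number $|Z|-|S|$ is binomial on these points, conditioned on being at most $\theta L-|S|$. By Markov's inequality, this condition has probability at least $1/2$. The largest value $p^*$ of $\Pr(|Z|=i\mid E)$ is therefore $O(L^{-1/2})$, with a constant depending only on $\theta$.

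Let $p_i=\Pr(|Z|=i\mid E)$ for $i\leq\theta L/2$, and $p_i=0$ otherwise. This sequence is unimodal, so $\sum_i|p_{i+1}-p_i|\leq2p^*$. Its sums over two consecutive residue classes modulo $q$ thus differ by at most $2p^*$. Hence $|\Pr(\xi=a\mid E)-1/q|\leq2qp^*$, as claimed.

This applies in particular to $I=S=\emptyset$. By Bayes' rule, $D_a(E)=(1+o(1))\Pr(E)$, uniformly in $a$ and $E$, which gives (b) for large $L$. Part (a) follows from $\Pr(|Z|>\theta L/2)\to0$ and $\Pr(\xi=a)\to1/q$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:threshold}}]
Let $\theta=\delta/5$. Fix a prime $q>2^{16/\theta}$, let $r=\lceil4\ln q/\theta\rceil$, and choose $\eta>0$ with
\[
2q^4\eta^\theta\leq1/9,\qquad12r\eta\leq1/9.
\]
Let $L$ and $D_a$ be given by Lemma~\ref{lem:code}. All these quantities depend only on $\delta$. Write $n=NL+n_1$ with $1\leq n_1\leq L$, and assume that $N$ is large. Put $s=\lfloor\theta N/4\rfloor$ and $w=(1-\theta)N$.

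\emph{The linear system.} Draw a $6N\times N$ matrix $A$ with independent entries. Each entry is uniform in $\F_q$ with probability $r/N$, and is zero otherwise. Each row is a block, and $\alpha(y)=y^{\mathsf T}A$. If $s<|y|\leq2s$, the coordinates of $\alpha(y)$ are independent, and each is zero with probability at most $1/q+\ee^{-r\theta/4}\leq2/q$. So $|\alpha(y)|\leq w$ has probability at most $4^Nq^{-\theta N}$. There are at most $2^{6N}q^{\theta N/2}$ such vectors $y$. Thus condition (ii) fails with probability at most $(2^8q^{-\theta/2})^N$, which tends to $0$. By Markov's inequality, we can fix a matrix that satisfies (ii) and has at most $12rN$ non-zero entries.

By (ii), the set $V=\{y:|y|\leq s,\ \alpha(y)=0\}$ is a linear subspace. A uniform element of $V$ is non-zero with probability at least $1/2$ on each row that occurs in the support of some element of $V$. There are therefore at most $2s\leq N$ such rows. Delete them, and delete the at most $N$ rows with more than $12r$ non-zero entries. Keep exactly $4N$ of the remaining rows. The resulting matrix satisfies (i) and (ii).

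Choose the right-hand sides of the $4N$ equations uniformly in $\F_q$. The probability that some $x$ satisfies at least $2N$ equations is at most $q^N2^{4N}q^{-2N}<1$. We thus obtain an $(s,w)$-separated system in which each equation has at most $12r$ unknowns, and no $x$ satisfies more than half of the equations. Let $\pE$ and $H$ be given by Lemma~\ref{lem:pseudo}, so that $|H|\leq q^{4N}$.

\emph{The capacity.} Let $X$ consist of $N$ groups of $L$ points and of $n_1$ further points. For $x\in\F_q^N$, let $D_x$ be the distribution of the set $T$ obtained by deleting from group $v$ a set drawn from $D_{x_v}$, independently for each $v$. Such a set contains the $n_1$ further points, and has size at least $(1-\theta)n$. Define
\[
m(T)=\frac9{10}\,\pE D_x(T)+\frac1{10}\,\E D_x(T).
\]
These masses have sum $1$, and the focal sets have the announced size.

Let $|I|\leq(1-5\theta)n$ and $S\subseteq X$. We must show that $\ip{[I\subseteq T,\ T\cap S=\emptyset]}\geq0$. The $D_x$-probability of this event is either identically zero, or a positive multiple of a product $\prod_vF_v(x_v)$ in which each $F_v$ is non-negative with mean $1$. It is therefore enough to prove that
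\begin{equation}\label{eq:ninth}
\pE\prod_vF_v(x_v)\geq-1/9.
\end{equation}

Call a group \emph{heavy} if it contains more than $(1-2\theta)L$ points of $I$. The number of heavy groups is at most
\[
\frac{1-5\theta}{1-2\theta}(N+1)\leq(1-3\theta)(N+1)\leq(1-2\theta)N.
\]
For any other group, Lemma~\ref{lem:code}(b) allows us to write $F_v=(1-\eta)+\eta F_v'$, where $F_v'$ is non-negative with mean $1$. Put $F_v'=F_v$ for heavy groups. Then $\prod_vF_v$ is the mean of $\prod_{v\in W}F_v'$, where the random set $W$ contains all heavy groups and contains each other group independently with probability $\eta$.

If $|W|\leq w$, then $\pE\prod_{v\in W}F_v'\geq0$ by Lemma~\ref{lem:pseudo}(b). In all cases this quantity is at least $-q^{4N}$, because the product is non-negative with mean $1$. The event $|W|>w$ requires more than $\theta N$ non-heavy groups in $W$, so it has probability at most $2^N\eta^{\theta N}$. The left side of~\eqref{eq:ninth} is thus at least $-(2q^4\eta^\theta)^N\geq-1/9$. By Proposition~\ref{prop:cone}, $m$ defines a $\lfloor(1-\delta)n\rfloor$-monotone capacity $\lP$.

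\emph{Comparison with a random set.} Decode any $T\subseteq X$ into a vector of $\F_q^N$, by counting modulo $q$ the points missing from each group. Let $G_c(T)$ be $1$ if this vector satisfies equation $c$, and $0$ otherwise. The mean $g_c(x)$ of $G_c$ under $D_x$ depends only on the at most $12r\leq w$ unknowns of this equation. By Lemma~\ref{lem:code}(a),
\[
g_c(x)\geq(1-12r\eta)[x\text{ satisfies }c]\geq\tfrac89[x\text{ satisfies }c].
\]
Parts (a) and (b) of Lemma~\ref{lem:pseudo} give $\pE g_c\geq8/9$, so $\ip{G_c}\geq4/5$ for every $c$.

On the other hand, for every $T$, the average of $G_c(T)$ over $c$ is at most $1/2$. So, for any belief function $\Bel$ with masses $m'$, some $c$ satisfies $\langle m-m',G_c\rangle\geq3/10$. The function $G_c$ depends only on the trace of $T$ on at most $p=12rL$ points. It is a sum of at most $2^p$ functions $[I\subseteq T,\ T\cap S=\emptyset]$ with $|I|\leq p$. By~\eqref{eq:ie},
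\[
\frac3{10}\leq\langle m-m',G_c\rangle\leq4^p\max_A|\lP(A)-\Bel(A)|.
\]
The theorem follows, with $\varepsilon=\frac3{10}\,4^{-12rL}$.
\end{proof}

\end{document}
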